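\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\Pos}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\mathrm{c}_{\mathrm{o}}^*}

\begin{document}

\title[A noncommutative median]{A noncommutative median and fixed point theorems without convexity, with applications to operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a fixed point theorem for measurable operators that requires no convexity. Let a group act by trace preserving automorphisms on a semifinite von Neumann algebra with separable predual. If the singular value functions of a cocycle are all dominated by one positive function $\alpha$ decreasing to $0$, then the cocycle is the coboundary of an operator $Z$ with $\mu_{100t}(Z)\le 300\,\alpha(t)$. When the trace is finite, every cocycle that is bounded in measure is therefore a coboundary, and we also show that every group of invertible affiliated operators that is bounded in measure is similar to a unitary group. For any von Neumann algebra $\M$ with separable predual and any $0<p<1$, bounded cocycles in $L^p(\M)$ are coboundaries and bounded derivations of $C^*$-subalgebras into $L^p(\M)$ are inner. The proofs replace averaging, which by the Schur-Horn Theorem preserves only the arithmetic mean closed ideals, with an operator median. Among the applications is a characterization of the inner derivations with values in an arbitrary operator ideal.
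\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

The diagonal $E(T)$ of a Hilbert space operator $T$ is the average of the conjugates of $T$ by the diagonal unitaries. The infinite dimensional Schur-Horn Theorem of Kaftal and Weiss \cite{KW07} describes what this average does to s-numbers (see \cite{BJ} for its completion to all compact selfadjoint operators). It shows that $E$ maps a two-sided ideal into itself precisely when the ideal is arithmetic mean closed \cite[Corollary 8.5]{KW07}, and every nonzero ideal of that kind contains the trace class. Thus averaging, the basic way of producing an operator invariant under a group, is unavailable in the Schatten classes $\mathscr L_p$ with $p<1$, in many other ideals, and in algebras of measurable operators. The following theorems are typical of what convexity yields where it is present.

\begin{theorem}\label{T:1.1}\leavevmode
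\begin{enumerate}
\item[(i)] \textbf{Hoover Theorem} \cite{Ho}. Every derivation of a $C^*$-subalgebra of $B(H)$ into $\mathscr L_p$, $1\le p<\infty$, is inner.
\item[(ii)] \textbf{Bader-Gelander-Monod Theorem} \cite{BGM}. A group of affine isometries of the predual $L^1(\M)$ of a von Neumann algebra has a fixed point if it has a bounded orbit.
\item[(iii)] \textbf{Vasilescu-Zsid\'o Theorem} \cite{VZ}. A norm bounded group of invertible elements of a finite von Neumann algebra is similar to a unitary group.
\end{enumerate}
\end{theorem}

Part (i) belongs to a line of work that began with the theorem of Johnson and Parrott \cite{JP} and Popa \cite{Po} on derivations into the compact operators. It was carried to semifinite algebras by Kaftal and Weiss \cite{KW85} and to symmetric Banach spaces of operators in \cite{BHLS} and \cite{HS}. A cocycle version of (iii) is in \cite{BR}. The goal of this paper is to prove theorems of all three kinds without convexity.

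Let $\M$ be a von Neumann algebra with separable predual and with a faithful normal semifinite trace $\tau$. Denote by $S=S(\M,\tau)$ the algebra of $\tau$-measurable operators and by $\mu_t(X)$, $t>0$, the generalized s-numbers of $X\in S$.

\begin{definition}\label{D:1.2}
Let $\theta$ be an action of a group $G$ on $\M$ by $\tau$-preserving automorphisms.
\begin{itemize}
\item A family $(X_\omega)$ in $S$ is \emph{tight} if $\sup_\omega\mu_t(X_\omega)$ is finite for every $t>0$ and tends to $0$ as $t\to\infty$.
\item A map $c:G\to S$ is a \emph{cocycle} if $c_{gh}=c_g+\theta_g(c_h)$.
\item An operator $Z\in S$ is a \emph{fixed point} for $c$ if $c_g=Z-\theta_g(Z)$ for all $g$, that is, if it is fixed by the affine maps $X\mapsto\theta_g(X)+c_g$.
\end{itemize}
\end{definition}

When $\tau$ is finite, tight means bounded in measure. No integrability is involved, and the group is arbitrary. Our main result is the following.
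\begin{itemize}
\item If $\mu_t(c_g)\le\alpha(t)$ for all $g$ and $t$, where $\alpha:(0,\infty)\to(0,\infty)$ decreases to $0$, then there is a fixed point $Z$ with
\[
\mu_{100t}(Z)\le300\,\alpha(t)\qquad\text{for all }t>0\qquad\text{(Theorem \ref{T:5.2}).}
\]
\end{itemize}
Apart from the constants this cannot be improved, because every fixed point satisfies $\mu_{2t}(c_g)\le2\mu_t(Z)$. The analogues of Theorem \ref{T:1.1}(iii) and (ii) are:
\begin{itemize}
\item If $\tau$ is finite, every group of invertible elements of $S$ that is bounded in measure is similar in $S$ to a group of unitaries (Theorem \ref{T:4.3}).
\item Let $\M$ be any von Neumann algebra with separable predual, type III included, and let $0<p<1$. Every bounded cocycle in $L^p(\M)$ for an action by automorphisms has a fixed point in $L^p(\M)$. Every bounded derivation of a $C^*$-subalgebra of $\M$ into $L^p(\M)$ is inner (Theorem \ref{T:6.2}, Corollary \ref{C:6.3}).
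\end{itemize}
For ideals of $B(H)$ we obtain:
\begin{itemize}
\item Let $I$ be any proper ideal. A derivation $\delta$ of a $C^*$-algebra $\A\subset B(H)$ into $K(H)$ is implemented by an element of $I$ if and only if the sequence $\sup_{\|x\|\le1}s_n(\delta(x))$ lies in the characteristic set of $I$ (Theorem \ref{T:7.2}).
\item Every derivation of $\A$ into $I$ is inner if $I$ is countably generated or belongs to a class of quasi-Banach ideals containing all $\mathscr L_p$, $0<p<\infty$. If $\A$ is the diagonal masa, this holds for every proper ideal (Theorem \ref{T:7.3}).
\end{itemize}

Several special cases beyond convexity were known, each with its own proof. For abelian $\M$, that a cocycle bounded in measure is a coboundary is a theorem of Moore and Schmidt \cite{MS}. Popa and Vaes \cite{PV} proved that continuous derivations of a finite von Neumann algebra $M$ into the operators affiliated with $M\bar\otimes M^{op}$ are inner. For separable predual, Corollary \ref{C:5.5} extends this to all $C^*$-algebras and all finite ambient algebras. Derivations defined on the whole algebra, rather than on a subalgebra, are treated in \cite{BS}, \cite{BCS}, and \cite{BCL}. Families of subspaces and operators that are invariant up to bounded rank are studied in \cite{Wa} and \cite{KP}.

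Our median of a family $(Q_\omega)$ of positive operators is the solution $q$ of the equation ``$q$ is the average of the harmonic means of $q$ and $Q_\omega$.'' For matrices this is the mean of Chebbi and Moakher \cite{CM} and Sra \cite{Sr}. For bounded operators it is one of the generalized Karcher means of P\'alfia \cite{Pa}, and it is related to the robust estimators of Maronna \cite{Ma}. What we add in Section \ref{S:3} is that it exists for tight families of unbounded operators, and that it ignores perturbations of small rank, however large their norm. Section \ref{S:4} dispenses with amenability by a martingale argument of the kind introduced by Furstenberg \cite{Fu} (compare metric ergodicity in \cite{BF}). Sections \ref{S:5} and \ref{S:6} produce one fixed point at each scale and then glue them together.

We assume throughout that preduals are separable. We treat affine actions whose linear parts are automorphisms, possibly multiplied on both sides by unitaries (Remark \ref{R:5.3}), and we make no claim about other isometries.

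\section{Notations and preliminaries on measurable operators}\label{S:2}

We refer to \cite{FK} for the facts recalled here. The $*$-algebra $S$ is complete for convergence in measure, and ``invertible'' will always mean invertible in $S$. For $X\in S$ let
\[
d_X(\lambda):=\tau\big(\chi_{(\lambda,\infty)}(|X|)\big),\qquad \rk X:=d_X(0).
\]
Then $\mu_t(X)\le\lambda$ if and only if $d_X(\lambda)\le t$. This holds if and only if $X=X'+X''$ with $\rk X'\le t$ and $\|X''\|\le\lambda$, and one can take $X':=X\chi_{(\lambda,\infty)}(|X|)$. Moreover
\begin{equation}\label{e:1}
d_{X+Y}(\lambda+\lambda')\le d_X(\lambda)+d_Y(\lambda'),\qquad d_{XY}(\lambda\lambda')\le d_X(\lambda)+d_Y(\lambda').
\end{equation}
Rank is subadditive and does not increase under multiplication. In particular, $\rk(X^{-1}-Y^{-1})=\rk(X-Y)$ for invertible $X$ and $Y$.

The $\tau$-compact operators, those with $\mu_t(X)\to0$ as $t\to\infty$, form a closed ideal $S_0$ of $S$. It contains $L^2(\M)$ as a dense subspace, so it is separable for the metric $\inf\{\eps>0\mid d_{X-Y}(\eps)\le\eps\}$ of convergence in measure. A family $(X_\omega)$ is tight if and only if $\sup_\omega d_{X_\omega}(\lambda)$ is finite for every $\lambda>0$ and tends to $0$ as $\lambda\to\infty$.

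For $X\in\M$ set
\[
\|X\|_+:=\sup\{|\tau(XY)|\mid Y\in\M,\ \|Y\|\le1,\ \|Y\|_1\le1\}.
\]
This is a weak$^*$ lower semicontinuous, unitarily invariant norm. It is bounded by each of $\|X\|$, $\|X\|_2$, and $\|X\|\rk X$. For every projection $e$ of finite trace, $|\tau(eX)|\le(1+\tau(e))\|X\|_+$.

A \emph{mean} $m$ on a set $\Omega$ is a finitely additive probability defined on all subsets of $\Omega$. A norm bounded family $(X_\omega)$ in $\M$ has a weak$^*$ integral $\int X_\omega\,dm\in\M$, and $\|\int X_\omega\,dm\|_+\le\sup_\omega\|X_\omega\|_+$.

\begin{lemma}\label{L:2.1}
Let $(X_\omega)$ be a norm bounded tight family. For every $\eps>0$ there is a family $(X^\eps_\omega)$, bounded both in $\M$ and in $L^2(\M)$, with $\|X_\omega-X_\omega^\eps\|\le\eps$. Consequently $\int X_\omega\,dm\in S_0$ for every mean $m$.
\end{lemma}

\begin{proof}
Take $X_\omega^\eps:=X_\omega\chi_{(\eps,\infty)}(|X_\omega|)$. Then $\int X_\omega\,dm$ is within $\eps$ in norm of $\int X^\eps_\omega\,dm\in L^2(\M)$.
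\end{proof}

Let $\Pos$ be the set of positive invertible $q\in S$ with $q-1\in S_0$. We call a family in $\Pos$ \emph{tight} if its logarithms are tight. By a \emph{congruence} we mean a map $q\mapsto a\theta(q)a^*$ of $\Pos$, where $a$ is invertible, $aa^*\in\Pos$, and $\theta$ is a $\tau$-preserving automorphism. For $q=bb^*$ and $q'=b'b'^*$ in $\Pos$, with $b$ and $b'$ invertible, and for $\lambda>1$, put
\begin{align*}
n(q,q';\lambda)&:=d_{b^{-1}b'}(\sqrt\lambda)+d_{b'^{-1}b}(\sqrt\lambda),\\
D(q,q')&:=\inf\{\eps>0\mid n(q,q';e^\eps)\le\eps\}.
\end{align*}
Thus $n(q,q';\lambda)$ is the trace of the spectral projection of $q^{-1/2}q'q^{-1/2}$ for the complement of $[\lambda^{-1},\lambda]$.

\begin{lemma}\label{L:2.2}\leavevmode
\begin{enumerate}
\item[(i)] $D$ is a complete separable metric on $\Pos$. It is invariant under congruences and under inversion.
\item[(ii)] If $\mathcal T\subset\Pos$ is tight, then so are $\{Q^{-1}\mid Q\in\mathcal T\}$ and $\{q^{-1/2}Qq^{-1/2}\mid q,Q\in\mathcal T\}$.
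\end{enumerate}
\end{lemma}

\begin{proof}
The invariance is clear, and by \eqref{e:1},
\[
n(q,q'';\lambda\lambda')\le n(q,q';\lambda)+n(q',q'';\lambda').
\]
This gives the triangle inequality and (ii). We have $D(q,q_k)\to0$ if and only if $q^{-1/2}q_kq^{-1/2}\to1$ in measure, that is, $q_k\to q$ in measure. Hence $\Pos$ is separable. If $(q_k)$ is $D$-Cauchy, the same inequality shows that $(q_k)$ is bounded in measure. Then
\[
q_k-q_l=q_l^{1/2}\big(q_l^{-1/2}q_kq_l^{-1/2}-1\big)q_l^{1/2}\to0
\]
in measure. The same applies to $(q_k^{-1})$. The two limits are inverse to each other, so they belong to $\Pos$.
\end{proof}

\section{The median of a tight family}\label{S:3}

For $b$ invertible and $Q$ positive and invertible, consider the positive contraction
\[
y_b(Q):=\big(1+b^{-1}Q(b^{-1})^*\big)^{-1}=b^*(bb^*+Q)^{-1}b.
\]
For $u$ unitary, $a$ invertible, and $\theta$ an automorphism that preserves or scales $\tau$,
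\begin{equation}\label{e:2}
\begin{gathered}
y_{bu}(Q)=u^*y_b(Q)u,\qquad y_{a\theta(b)}\big(a\theta(Q)a^*\big)=\theta\big(y_b(Q)\big),\\
y_{(b^*)^{-1}}(Q^{-1})=1-y_b(Q).
\end{gathered}
\end{equation}

\begin{definition}\label{D:3.1}
Let $(Q_\omega)_{\omega\in\Omega}$ be a tight family in $\Pos$ and let $m$ be a mean on $\Omega$. For $q\in\Pos$ set
\[
R(q):=\int y_{q^{1/2}}(Q_\omega)\,dm-\tfrac12,\qquad \rho(q):=\|R(q)\|_+ .
\]
We say that $q$ is a \emph{median} of $(Q_\omega)$ for $m$ if $R(q)=0$.
\end{definition}

By \eqref{e:2}, $\rho(q)$ is unchanged if $q^{1/2}$ is replaced by any invertible $b$ with $bb^*=q$. It is also unchanged if one congruence, or inversion, is applied to $q$ and to all the $Q_\omega$. By Lemmas \ref{L:2.1} and \ref{L:2.2}, $R(q)\in S_0$.

All our estimates on medians come from the next lemma.

\begin{lemma}\label{L:3.2}
Let $q,Q\in S$ be positive and invertible, let $\lambda>0$, and assume that $e:=\chi_{(\lambda,\infty)}(q)$ has finite trace. Then
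\[
\tau\big(e\,y_{q^{1/2}}(Q)\big)\ge\tau\big(e\,\lambda(\lambda+Q)^{-1}\big).
\]
\end{lemma}

\begin{proof}
By homogeneity assume $\lambda=1$. Let $k:=(q-1)e\ge0$ and
\[
X:=e(1+Q)^{-1}e,\qquad X':=e(1+k+Q)^{-1}e.
\]
Since $q\le1+k$, we have $e\,y_{q^{1/2}}(Q)\,e\ge q^{1/2}X'q^{1/2}$. In the finite algebra $eSe$ the contraction $X$ is injective, hence invertible, so $X^{-1}=e+Q'$ with $Q'\ge0$. The resolvent identity gives $X-X'=XkX'$, and thus $X'=(X^{-1}+k)^{-1}=(qe+Q')^{-1}$. For positive $A,B\in eSe$ with $A+B$ invertible,
\[
\tau\big(A^{1/2}(A+B)^{-1}A^{1/2}\big)+\tau\big(B^{1/2}(A+B)^{-1}B^{1/2}\big)=\tau(e).
\]
Using this twice, together with $qe\ge e$, we get
\begin{align*}
\tau(q^{1/2}X'q^{1/2})&=\tau(e)-\tau\big(Q'^{1/2}(qe+Q')^{-1}Q'^{1/2}\big)\\
&\ge\tau(e)-\tau\big(Q'^{1/2}(e+Q')^{-1}Q'^{1/2}\big)=\tau(X).\qedhere
\end{align*}
\end{proof}

The following property distinguishes the median from the mean. Nothing is assumed about the size of $Q_\omega$ on the exceptional projections, nor about the exceptional $\omega$.

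\begin{lemma}\label{L:3.3}
Let $q$ be a median of $(Q_\omega)$ for $m$.
\begin{enumerate}
\item[(i)] If $K\ge1$ and $m\{\omega\mid d_{Q_\omega}(K)\le t\}\ge\frac9{10}$, then $d_q(9K)\le3t$. The same holds for $Q_\omega^{-1}$ and $q^{-1}$.
\item[(ii)] The medians of all families contained in a given tight set, for all means, form a tight set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\le K<\lambda$ and $e:=\chi_{(\lambda,\infty)}(q)$, so that $\tau(e)<\infty$. Suppose that $d_{Q_\omega}(K)\le t$ on a set of mean at least $\pi$, and put $\gamma:=\pi\lambda/(\lambda+K)$. We have
\[
\lambda(\lambda+Q_\omega)^{-1}\ge\frac{\lambda}{\lambda+K}\big(1-\chi_{(K,\infty)}(Q_\omega)\big),
\]
so Lemma \ref{L:3.2} yields $\frac12\tau(e)\ge\gamma(\tau(e)-t)$. If $\gamma>\frac12$, it follows that $d_q(\lambda)\le\gamma t/(\gamma-\frac12)$. For (i) take $\pi=\frac9{10}$ and $\lambda=9K$. For (ii) take $\pi=1$ and $K=\sqrt\lambda$. The inverses are handled by \eqref{e:2}.
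\end{proof}

Let $\mathcal T\subset\Pos$ be tight, $\lambda>1$, and $\eps>0$. Choose $K$ so that $n(1,Q;K)\le\eps$ for all $Q\in\mathcal T$. The function $\lambda(\lambda+x)^{-1}-(1+x)^{-1}$ is nonnegative on $[0,\infty)$ and has a minimum $\delta>0$ on $[K^{-1},K]$. Hence for all $Q\in\mathcal T$ and all projections $e$ of finite trace,
\begin{equation}\label{e:3}
\tau\big(e\,\lambda(\lambda+Q)^{-1}\big)\ge\tau\big(e(1+Q)^{-1}\big)+\delta\,(\tau(e)-\eps).
\end{equation}

\begin{lemma}\label{L:3.4}\leavevmode
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that $|\rho(q)-\rho(q')|\le C\,D(q,q')$ for every tight family and every mean.
\item[(ii)] For every tight set $\mathcal T$ and every $\eps>0$ there is an $\eta>0$ with the following property. For every family in $\mathcal T$ and every mean, if $q\in\mathcal T$, $q'\in\Pos$, and $\rho(q),\rho(q')\le\eta$, then $D(q,q')\le\eps$.
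\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we apply a congruence to reduce to $q=1$. In (ii) this replaces $\mathcal T$ by the tight set of Lemma \ref{L:2.2}(ii).

(i) Since $\rho\le1$, we may assume $D(1,q')<\eps\le1$. There is a positive $b$ with $e^{-\eps}\le b^2\le e^\eps$ and $\rk(q'^{1/2}-b)\le\eps$. Then $y_{q'^{1/2}}(Q)-y_b(Q)$ has norm at most $1$ and rank at most $2\eps$. Moreover $e^{-\eps}(1+Q)\le b^2+Q\le e^\eps(1+Q)$, so $y_b(Q)=b(b^2+Q)^{-1}b$ differs from $y_1(Q)$ by $O(\eps)$ in norm. Thus $\|y_{q'^{1/2}}(Q)-y_1(Q)\|_+\le C\eps$ for every $Q$.

(ii) Let $\lambda:=\exp\eps$ and $e:=\chi_{(\lambda,\infty)}(q')$. By Lemma \ref{L:3.2} and by \eqref{e:3}, applied with $\eps/4$,
\[
\delta\big(\tau(e)-\tfrac\eps4\big)\le\tau\big(e(R(q')-R(1))\big)\le2\eta(1+\tau(e)).
\]
If $\eta$ is small enough, this forces $\tau(e)\le\eps/2$. The same argument applies to the inverses, and so $n(1,q';\lambda)\le\eps$.
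\end{proof}

\begin{theorem}\label{T:3.5}
Every tight family in $\Pos$ has a unique median for every mean.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{L:3.4}(ii). For existence, assume first that all the $Q_\omega$ lie in $\Pos_k:=\{q\in\Pos\mid k^{-1}\le q\le k\}$. The map
\[
\Phi(q):=2\int(q^{-1}+Q_\omega^{-1})^{-1}dm=q-2q^{1/2}R(q)q^{1/2}
\]
sends $\Pos_k$ into itself, and its fixed points are medians. Let $\kappa:=(1+k^2)^{-1}$, so that $Q_\omega^{-1}\ge\kappa(q'^{-1}+Q_\omega^{-1})$ for $q'\in\Pos_k$. If $q\le\lambda q'$ with $\lambda\ge1$, then
\[
q^{-1}+Q_\omega^{-1}\ge\big((1-\kappa)\lambda^{-1}+\kappa\big)(q'^{-1}+Q_\omega^{-1})\ge\lambda^{\kappa-1}(q'^{-1}+Q_\omega^{-1}),
\]
and hence $\Phi(q)\le\lambda^{1-\kappa}\Phi(q')$. So $\Phi$ is a strict contraction for the Thompson metric $\inf\{\log\lambda\mid\lambda^{-1}q'\le q\le\lambda q'\}$. On $\Pos_k$ this metric is equivalent to the norm, hence complete, and $\Phi$ has a fixed point.

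In general, let $q_k$ be the median of the truncated operators
\[
Q_{\omega,k}:=\min(\max(Q_\omega,k^{-1}),k).
\]
These all lie in one tight set, so $(q_k)$ is tight by Lemma \ref{L:3.3}(ii). By tightness, $\eps_k:=\sup_\omega\rk(Q_\omega-Q_{\omega,k})\to0$. For every $b$, the difference $y_b(Q_\omega)-y_b(Q_{\omega,k})$ has norm at most $1$ and rank at most $\eps_k$. Thus $\rho(q_k)\le\eps_k$, where $\rho$ refers to the original family. By Lemma \ref{L:3.4}(ii) the sequence $(q_k)$ is $D$-Cauchy, and by Lemma \ref{L:3.4}(i) its limit is a median.
\end{proof}

\section{Fixed points for groups of congruences}\label{S:4}

By uniqueness, the median of an orbit for an invariant mean is a fixed point. In this section we show that a stationary mean does just as well. First we reduce to countable groups.

\begin{lemma}\label{L:4.1}
A group $G$ acting by isometries on a separable metric space has a countable subgroup with the same fixed points.
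\end{lemma}

\begin{proof}
Let $(x_j)$ be a dense sequence. The set $\{(gx_j)_j\mid g\in G\}$ is separable in the product topology. Take the subgroup generated by countably many elements giving a dense subset. Every element of $G$ is then a pointwise limit of elements of this subgroup.
\end{proof}

For a countable group $G$, fix a probability $\nu$ on $G$ with full support. Call a mean $m$ on $G$ \emph{stationary} if
\[
\int f\,dm=\sum_{h\in G}\nu(h)\int f(hg)\,dm(g)\qquad\text{for all }f\in\ell^\infty(G).
\]
Every weak$^*$ cluster point of the averages $\frac1N\sum_{n=1}^N\nu^{*n}$ is stationary.

\begin{proposition}\label{P:4.2}
Let a countable group $G$ act on $\Pos$ by congruences, with tight orbit $(g\cdot1)_{g\in G}$. Then the median $q$ of this orbit for a stationary mean $m$ is fixed by $G$.
\end{proposition}

\begin{proof}
For $h\in G$ let $m_h$ be the mean $f\mapsto\int f(hg)\,dm(g)$. Let $R_h$ and $\rho_h$ be the functions of Definition \ref{D:3.1} for the orbit and the mean $m_h$. By \eqref{e:2}, the median for $m_h$ is $h\cdot q$.

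Let $h_1,h_2,\dots$ be independent with law $\nu$ and let $w_n:=h_1\cdots h_n$. By stationarity, $m_h=\sum_{h'}\nu(h')m_{hh'}$. So if $x:G\to L^2(\M)$ is bounded, then $\int x\,dm_{w_n}$ is a bounded Hilbert space valued martingale, and it converges almost surely in $L^2(\M)$. Let $(p_j)$ be dense in $\Pos$ and apply Lemma \ref{L:2.1} to the families $y_{p_j^{1/2}}(g\cdot1)-\frac12$. We find that almost surely $(R_{w_n}(p_j))_n$ is Cauchy for $\|\cdot\|_+$, for every $j$. Fix a sample path that has this property and in which every element of $G$ occurs infinitely often among the $h_n$.

Let $m_\infty$ be a weak$^*$ cluster point of the means $m_{w_n}$, and let $R_\infty$, $\rho_\infty$, and $q_\infty$ be the corresponding functions and median. Then $R_\infty(p_j)$ is a weak$^*$ cluster point of the Cauchy sequence $(R_{w_n}(p_j))_n$. By lower semicontinuity it is the limit of that sequence for $\|\cdot\|_+$. By Lemma \ref{L:3.4}(i), for every $j$,
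\[
\limsup_n\rho_{w_n}(q_\infty)\le\rho_\infty(p_j)+C\,D(p_j,q_\infty)\le2C\,D(p_j,q_\infty).
\]
Hence $\rho_{w_n}(q_\infty)\to0$. Since $\rho_{w_n}(w_n\cdot q)=0$, Lemma \ref{L:3.4}(ii), applied to the tight set consisting of the orbit and $q_\infty$, shows that $w_n\cdot q\to q_\infty$. Therefore
\[
D(q,h_{n+1}\cdot q)=D(w_n\cdot q,w_{n+1}\cdot q)\to0.
\]
Every $h\in G$ occurs infinitely often, so $h\cdot q=q$.
\end{proof}

\begin{theorem}\label{T:4.3}
Let $\theta$ be a $\tau$-preserving action of a group $G$ on $\M$. Let $a_g\in S$ be invertible, with $a_{gh}=a_g\theta_g(a_h)$, and assume that the family $(\log a_ga_g^*)$ is tight. Then there is a $q\in\Pos$ for which all the operators $q^{-1/2}a_g\theta_g(q^{1/2})$ are unitary and
\[
\mu_{6t}(\log q)\le\log9+\sup_g\mu_t(\log a_ga_g^*)\qquad\text{for all }t>0.
\]
In particular, if $\tau$ is finite, every group of invertible elements of $S$ that is bounded in measure is similar to a group of unitaries.
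\end{theorem}

\begin{proof}
The group acts on $\Pos$ by $g\cdot q:=a_g\theta_g(q)a_g^*$, and the unitarity assertion says that $q$ is fixed. By Lemmas \ref{L:2.2} and \ref{L:4.1} we may assume that $G$ is countable. Apply Proposition \ref{P:4.2} and Lemma \ref{L:3.3}(i). For the last statement take $\theta$ trivial. A group contains the inverses of its elements, so boundedness in measure gives the required tightness.
\end{proof}

\section{Cocycles and their singular values}\label{S:5}

Let $c$ be a tight cocycle. For every scale $s>0$ consider, in the measurable operators of $M_2(\M)$ with trace $\mathrm{Tr}\otimes\tau$,
\[
a_g^{(s)}:=\begin{pmatrix}1&c_g/s\\0&1\end{pmatrix},\qquad Q_g^{(s)}:=a_g^{(s)}a_g^{(s)*}.
\]
Then $a^{(s)}_{gh}=a^{(s)}_g\theta_g(a^{(s)}_h)$. By \eqref{e:1}, for all $\lambda>0$,
\begin{equation}\label{e:4}
d_{Q}\big((1+\lambda)^2\big)\le d_{c_g}(\lambda s)\qquad\text{for }Q=\big(Q_g^{(s)}\big)^{\pm1},
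\end{equation}
so the family $(Q_g^{(s)})$ is tight.

\begin{lemma}\label{L:5.1}
Let $G$ be countable, let $m$ be a stationary mean, and let $q=q^{(s)}$ be the median of $(Q^{(s)}_g)$ for $m$. Then $q_{22}$ is invertible and $Z_s:=s\,q_{12}q_{22}^{-1}$ is a fixed point for $c$. Moreover,
\[
m\{g\mid d_{c_g}(s)\le t\}\ge\tfrac9{10}\quad\Longrightarrow\quad d_{Z_s}(36s)\le12t.
\]
\end{lemma}

\begin{proof}
The positive operator $q_{22}$ is injective and $q_{22}-1\in S_0$, so $q_{22}$ is invertible. By Proposition \ref{P:4.2}, $q=a_g^{(s)}\theta_g(q)a_g^{(s)*}$. In particular,
\[
q_{22}=\theta_g(q_{22}),\qquad q_{12}=\theta_g(q_{12})+s^{-1}c_gq_{22}.
\]
Thus $Z_s=\theta_g(Z_s)+c_g$.

By \eqref{e:4} with $\lambda=1$ and by Lemma \ref{L:3.3}(i), $d_q(36)\le3t$ and $d_{q^{-1}}(36)\le3t$. So there is a $q'$ with $\frac1{36}\le q'\le36$ and $\rk(q-q')\le6t$. Then $q_{12}q_{22}^{-1}-q'_{12}(q'_{22})^{-1}$ has rank at most $12t$. Finally $q'_{12}(q'_{22})^{-1}q'_{21}\le q'_{11}\le36$ and $\|(q'_{22})^{-1/2}\|\le6$, whence $\|q'_{12}(q'_{22})^{-1}\|\le36$.
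\end{proof}

Each $Z_s$ has the right size at its own scale only. The difference of two fixed points is $\theta$-invariant, and so are its spectral truncations. This lets us combine the scales.

\begin{theorem}\label{T:5.2}
Let $c$ be a tight cocycle for a $\tau$-preserving action of an arbitrary group $G$. There is a mean $m$ on $G$ with the following property. If $\alpha:(0,\infty)\to(0,\infty)$ is nonincreasing, tends to $0$, and satisfies
\begin{equation}\label{e:5}
m\{g\mid\mu_t(c_g)\le\alpha(t)\}\ge\tfrac9{10}\qquad\text{for every }t>0,
\end{equation}
then $c$ has a fixed point $Z$ with $\mu_{100t}(Z)\le300\,\alpha(t)$ for every $t>0$. In particular, this conclusion holds whenever $\mu_t(c_g)\le\alpha(t)$ for all $g$ and $t$.
\end{theorem}

\begin{proof}
The affine action of $G$ on $S_0$ is isometric. By Lemma \ref{L:4.1} we may assume that $G$ is countable. Let $m$ be stationary.

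For $j\in\mathbb Z$ let $s_j$ be the least integer power of $2$ that is at least $\alpha(2^j)$. List the distinct values of the $s_j$ in decreasing order as $(\sigma_i)$, where $i$ runs over $\mathbb Z$ or over the nonnegative integers. Let $t_i:=\inf\{2^j\mid s_j=\sigma_i\}$. Then
\[
\sigma_{i+1}\le\tfrac12\sigma_i,\qquad t_i\le\tfrac12t_{i+1},\qquad d_{Z_{\sigma_i}}(36\sigma_i)\le12t_i,
\]
the last inequality by Lemma \ref{L:5.1} and \eqref{e:5}. The $\theta$-invariant operator $W_i:=Z_{\sigma_{i+1}}-Z_{\sigma_i}$ therefore satisfies $d_{W_i}(54\sigma_i)\le18t_{i+1}$. Truncating, we write $W_i=W_i'+W_i''$ with both terms $\theta$-invariant, $\rk W_i'\le18t_{i+1}$, and $\|W_i''\|\le54\sigma_i$. Define
\[
Z:=Z_{\sigma_i}-\sum_{l<i}W_l'+\sum_{l\ge i}W_l''.
\]
The first sum converges in measure and has rank at most $36t_i$. The second converges in norm and has norm at most $108\sigma_i$. The result is a fixed point, and it does not depend on $i$. Hence $d_Z(144\sigma_i)\le48t_i$ for every $i$.

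Given $t$, choose $j$ with $t\le2^j<2t$ and $i$ with $\sigma_i=s_j$. Then $\sigma_i<2\alpha(t)$ and $t_i<2t$, so $\mu_{96t}(Z)\le288\,\alpha(t)$.
\end{proof}

\begin{remark}\label{R:5.3}
Theorem \ref{T:5.2} holds also for affine actions whose linear parts have the form $X\mapsto u\theta(X)v$, with $u,v\in\M$ unitary and $\theta$ a $\tau$-preserving automorphism. Indeed, such a map is the action on the $(1,2)$ corner of a trace preserving automorphism of $M_2(\M)$ that fixes the diagonal matrix units. Replace $G$ by the group of all pairs consisting of an element of $G$ and such an automorphism inducing its linear part. Place the cocycle in the $(1,2)$ corner, apply the theorem, and take the $(1,2)$ entry of the fixed point.
\end{remark}

A norm bounded set in $L^p$ need not be dominated by a single element of $L^p$. This is the reason for allowing exceptional $g$ in \eqref{e:5}. Let $E$ be a symmetric quasi-Banach space of functions on $(0,\infty)$, and let $E(\M):=\{X\in S\mid\mu(X)\in E\}$. We call $E$ \emph{admissible} if the following hold.
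\begin{itemize}
\item $\|\chi_{(0,t)}\|_E\to\infty$ as $t\to\infty$.
\item Every norm bounded increasing sequence in $E^+$ has its pointwise supremum in $E$.
\item $E$ is $r$-convex for some $r>0$, that is, $\|(\sum|f_i|^r)^{1/r}\|_E\le C(\sum\|f_i\|_E^r)^{1/r}$ for all finite sums.
\end{itemize}
The Lorentz spaces $L^{p,q}$, $0<p<\infty$, $0<q\le\infty$, are admissible. The same definition, and the next proof, apply to symmetric sequence spaces when $\M=B(H)$.

\begin{corollary}\label{C:5.4}
If $E$ is admissible, every bounded cocycle in $E(\M)$ has a fixed point in $E(\M)$.
\end{corollary}

\begin{proof}
The cocycle is tight, because $\mu_t(c_g)\|\chi_{(0,t)}\|_E\le\|\mu(c_g)\|_E$. Let $m$ be the mean given by Theorem \ref{T:5.2}, and set
\[
\alpha_0(t):=\inf\big\{\lambda\ge0\mid m\{g\mid\mu_t(c_g)\le\lambda\}\ge\tfrac9{10}\big\}.
\]
For each $j$, the set $G_j:=\{g\mid\mu_{2^j}(c_g)\ge\frac12\alpha_0(2^j)\}$ has mean at least $\frac1{10}$. Given $J$, choose a finitely supported probability $\nu'$ on $G$ that agrees with $m$ on the sets $G_j$, $|j|\le J$. Then, pointwise,
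\[
\sum_{|j|\le J}\alpha_0(2^j)\chi_{(2^{j-1},2^j]}\le2\Big(10\sum_g\nu'(g)\mu(c_g)^r\Big)^{1/r}.
\]
By $r$-convexity the left-hand sides are bounded in $E$, so their supremum lies in $E$. Dilations are bounded on $E$, and hence $\alpha_0\in E$. Add to $\alpha_0$ a strictly positive nonincreasing element of $E$ that tends to $0$, for instance $\sum_k\eps_k\chi_{(0,k)}$ with small $\eps_k>0$. The sum $\alpha\in E$ satisfies \eqref{e:5}, and the resulting fixed point lies in $E(\M)$.
\end{proof}

If $\delta$ is a derivation of a unital $C^*$-algebra $\A$ into a bimodule, then $c_u:=\delta(u)u^*$ is a cocycle on the unitary group of $\A$ for the action $X\mapsto uXu^*$. The unitaries span $\A$, so $Z$ is a fixed point for $c$ if and only if $\delta(x)=Zx-xZ$ for all $x\in\A$. If $\A$ does not contain the identity, we first adjoin it and set $\delta(1):=0$.

\begin{corollary}\label{C:5.5}
Let $\tau$ be finite and let $\A$ be a unital $C^*$-algebra. Give $\A$ the norm topology and $S$ the measure topology.
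\begin{enumerate}
\item[(i)] Suppose that $S$ is an $\A$-bimodule in which each unitary of $\A$ acts, on either side, by a map $X\mapsto vXw$ with $v,w\in\M$ unitary. Then every continuous derivation $\A\to S$ is inner.
\item[(ii)] Every continuous unital homomorphism $\A\to S$ is similar in $S$ to a $*$-homomorphism into $\M$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases the image of the unitary group of $\A$ is bounded in measure. For (i) apply Theorem \ref{T:5.2} and Remark \ref{R:5.3}. For (ii) apply Theorem \ref{T:4.3}, and recall that a homomorphism mapping unitaries to unitaries preserves adjoints.
\end{proof}

The theorem of Popa and Vaes \cite{PV} concerns (i) with $\A=M$ and $\M=M\bar\otimes M^{op}$.

\section{An extension to $L^p$-spaces without a trace}\label{S:6}

In this section $\M$ is any von Neumann algebra with separable predual and $0<p<\infty$. We recall Haagerup's construction of $L^p(\M)$ (see \cite{Te}, \cite{FK}). The crossed product $\N$ of $\M$ by a modular group has separable predual and carries a trace $\tau$. The dual action satisfies $\tau\circ\hat\sigma_r=e^{-r}\tau$. With $\beta_r:=e^{r/p}\hat\sigma_r$,
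\[
L^p(\M)=\{X\in S(\N,\tau)\mid\beta_r(X)=X\text{ for all }r\in\mathbb R\},
\]
and $\mu_t(X)=\|X\|_p\,t^{-1/p}$ for $X\in L^p(\M)$. Automorphisms of $\M$ extend canonically to $\tau$-preserving automorphisms of $\N$ that commute with $\hat\sigma$, and this defines their action on $L^p(\M)$.

A bounded cocycle in $L^p(\M)$ is tight in $S(\N,\tau)$, so it has a fixed point there. The problem is to find one that is $\beta$-invariant. For this we replace the discrete gluing in Theorem \ref{T:5.2} by a continuous one. Integrals of operators of small rank need not have small rank, and we compensate by smoothness, as in the integration theory of Turpin and Waelbroeck \cite{TW}.

\begin{lemma}\label{L:6.1}
Let $x:[0,1]\to\N$ be $C^\infty$ in norm, with $\rk x(v)\le n<\infty$ for all $v$. For every $N\in\mathbb N$ there is a constant $C_N$ such that
\[
\mu_t\Big(\int_0^ux(v)\,dv\Big)\le C_Nt^{-N}\qquad\text{for all }t\ge1,\ 0\le u\le1.
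\]
\end{lemma}

\begin{proof}
Divide $[0,u]$ into $L$ equal intervals. On each of them replace $x$ by its Lagrange interpolating polynomial at $N$ equally spaced nodes. This changes the integral by $O(L^{-N})$ in norm. The new integral is a linear combination of $NL$ values of $x$, so its rank is at most $NLn$.
\end{proof}

\begin{theorem}\label{T:6.2}
Let a group $G$ act on $\M$ by automorphisms $\theta_g$. Then every bounded cocycle $c:G\to L^p(\M)$ has a fixed point in $L^p(\M)$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:4.1} we may assume that $G$ is countable. Fix a stationary mean, and let $a_g^{(s)}$, $Q_g^{(s)}$, and $q^{(s)}$ be as in Section \ref{S:5}, for the algebra $\N$. Put $J_s:=\diag(s,1)$, $a_g:=a_g^{(1)}$, and
\[
q_s:=J_sq^{(s)}J_s,\qquad Q_{g,s}:=J_sQ_g^{(s)}J_s=a_gJ_s^2a_g^*.
\]
Let $\lambda=e^{r/p}$. Then $\hat\sigma_r(Q^{(s)}_g)=Q_g^{(\lambda s)}$, so $\hat\sigma_r(q^{(s)})=q^{(\lambda s)}$ by \eqref{e:2} and the uniqueness of the median. Since also $a_gJ_s=J_sa_g^{(s)}$, we obtain
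\begin{equation}\label{e:6}
a_g\theta_g(q_s)a_g^*=q_s,\qquad q_{\lambda s}=J_\lambda\hat\sigma_r(q_s)J_\lambda.
\end{equation}

\smallskip\noindent
\emph{Step 1. We have $q_s\le\kappa q_{s'}$, where $\kappa:=\max(1,s/s')^2$.}
Let $b:=\sqrt\kappa\,J_{s'}(q^{(s')})^{1/2}$, so that $bb^*=\kappa q_{s'}$. Set
\[
q:=b^{-1}q_s(b^{-1})^*,\qquad Q_g:=b^{-1}Q_{g,s}(b^{-1})^*,\qquad Q'_g:=\kappa\,b^{-1}Q_{g,s'}(b^{-1})^*.
\]
Then $Q_g\le Q_g'$, the family $(Q_g')$ is tight with median $1$, and $\int y_{q^{1/2}}(Q_g)\,dm=\frac12$ by \eqref{e:2}. The operator $q$ differs from the contraction $\kappa^{-1}J_{s/s'}^2$ by a $\tau$-compact operator. So for $\lambda>1$, the projection $e:=\chi_{(\lambda,\infty)}(q)$ has finite trace. By Lemma \ref{L:3.2} and \eqref{e:3}, for every $\eps>0$ there is a $\delta>0$ with
\[
\tfrac12\tau(e)\ge\int\tau\big(e\,\lambda(\lambda+Q_g')^{-1}\big)\,dm\ge\tfrac12\tau(e)+\delta(\tau(e)-\eps).
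\]
Hence $e=0$ for every $\lambda>1$, that is, $q\le1$.

\smallskip\noindent
\emph{Step 2. A smooth path of fixed points.}
By Step 1, $u\mapsto q_1^{-1/2}q_{e^u}q_1^{-1/2}$ is a norm continuous path of positive, boundedly invertible elements of $M_2(\N)$. Convolve it with a smooth compactly supported probability density, and multiply on both sides by $q_1^{1/2}$. This gives operators $\bar q(u)$ that satisfy \eqref{e:6} in place of $q_{e^u}$. Each of them lies between two positive multiples of $q_1$, so its $(2,2)$ entry is invertible. It therefore factors uniquely as
\[
\bar q(u)=\begin{pmatrix}1&Z(u)\\0&1\end{pmatrix}\begin{pmatrix}e^{2u}A(u)&0\\0&C(u)^{-1}\end{pmatrix}\begin{pmatrix}1&0\\Z(u)^*&1\end{pmatrix}
\]
with $A(u)$ and $C(u)$ positive and invertible. By \eqref{e:6} and uniqueness, $Z(u)$ is a fixed point for $c$, the operators $A(u)$ and $C(u)$ are $\theta$-invariant, and
\[
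Z(u+\tfrac rp)=\beta_rZ(u),\qquad A(u+\tfrac rp)=\hat\sigma_rA(u),\qquad C(u+\tfrac rp)=\hat\sigma_rC(u).
\]
Write $Z_0$, $A_0$, $C_0$ for the values at $u=0$, and let
\[
b_0:=\begin{pmatrix}1&Z_0\\0&1\end{pmatrix}\diag(A_0^{1/2},C_0^{-1/2}).
\]
The path $b_0^{-1}\bar q(u)(b_0^{-1})^*$ is $C^\infty$ in norm, with boundedly invertible values. Factoring it in the same way, we find
\[
Z(u)=Z_0+A_0^{1/2}z(u)C_0^{1/2},\quad A(u)=A_0^{1/2}\mathbf a(u)A_0^{1/2},\quad C(u)=C_0^{1/2}\mathbf c(u)C_0^{1/2}.
\]
Here $z$, $\mathbf a$, $\mathbf c$ are $C^\infty$ paths in $\N$, and $\mathbf a$, $\mathbf c$ are positive and boundedly invertible. The derivative $V(u):=A_0^{1/2}z'(u)C_0^{1/2}$ of $Z(u)$ is $\theta$-invariant, and $V(u+\frac rp)=\beta_rV(u)$.

\smallskip\noindent
\emph{Step 3. Gluing.}
Choose $K$ for which $n:=d_{A_0}(K)+d_{C_0}(K)$ is finite. Let $f$ be a smooth function equal to $1$ on $[0,K]$ and to $0$ on $[2K,\infty)$. Set
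\[
Y(u):=f(A(u))\,V(u)\,f(C(u)).
\]
Then $Y(u)$ is $\theta$-invariant and $Y(u+\frac rp)=\beta_rY(u)$. For $u\ge0$ we have $\rk(V(u)-Y(u))\le n$.

We claim that $Y$ is a $C^\infty$ path in $\N$. Let $L:=(1+A_0)^{1/2}$. Then $1+A(u)=L\,\mathbf m(u)L$, where
\[
\mathbf m(u):=L^{-2}+L^{-1}A_0^{1/2}\mathbf a(u)A_0^{1/2}L^{-1}
\]
is smooth and boundedly invertible. So $P(u):=(1+A(u))^{-1}$ and $P(u)A_0^{1/2}$ are smooth paths in $\N$. Now $f(A(u))A_0^{1/2}=\tilde f(P(u))\,P(u)A_0^{1/2}$, where $\tilde f(x):=x^{-1}f(x^{-1}-1)$ is smooth on $[0,1]$. By Fourier inversion, a smooth function of a smooth selfadjoint path is smooth. The same argument applies to $C_0^{1/2}f(C(u))$, and the claim follows.

Since $\|Y(u)\|=e^u\|Y(0)\|$, we can define
\[
F(u):=Z(u)-\int_{-\infty}^uY(v)\,dv.
\]
Each $F(u)$ is a fixed point for $c$, and $\beta_rF(u)=F(u+\frac rp)$. With $L':=(1+C_0)^{1/2}$,
\[
F(u)-F(0)=L\Big(\int_0^ux(v)\,dv\Big)L',\qquad x(v):=L^{-1}\big(V(v)-Y(v)\big)L'^{-1}.
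\]
Lemma \ref{L:6.1} applies to $x$, and $\mu_1(L)$ and $\mu_1(L')$ are finite. Thus, with a new constant $C_N$, we have $\mu_{3t}(F(u)-F(0))\le C_Nt^{-N}$ for $t\ge1$ and $0\le u\le1$. Take $N\ge4/p$ and apply $\beta_{kp}$, $k\in\mathbb N$, noting that $\mu_t(\beta_{kp}X)=e^k\mu_{te^{kp}}(X)$. For $t_k:=3e^{-kp/2}$ and $0\le u\le1$ we get
\[
\mu_{t_k}\big(F(k+u)-F(k)\big)\le C_Ne^ke^{-Nkp/2}\le C_Ne^{-k}.
\]
Both $(t_k)$ and $(e^{-k})$ are summable, so by \eqref{e:1}, $F(u)$ converges in measure as $u\to\infty$. The limit is a fixed point for $c$. It is $\beta$-invariant, and hence it belongs to $L^p(\M)$.
\end{proof}

\begin{corollary}\label{C:6.3}
For every $0<p<\infty$, every bounded derivation of a $C^*$-subalgebra of $\M$ into $L^p(\M)$ is inner.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:6.2} to the cocycle $u\mapsto\delta(u)u^*$.
\end{proof}

For $p\ge1$ these statements were known, from \cite{BGM} when $p=1$ and from uniform convexity when $p>1$. The proof above does not distinguish between the values of $p$.

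\section{Applications to operator ideals}\label{S:7}

Let $H$ be a separable infinite dimensional Hilbert space. Denote by $\co$ the cone of nonnegative nonincreasing null sequences, by $s(X)=(s_n(X))$ the s-numbers of a compact operator $X$, and by $D_k\xi$ the sequence obtained by repeating each entry of $\xi$ $k$ times. The characteristic set $\Sigma(I):=\{s(X)\mid X\in I\}$ of a proper ideal $I$ is a hereditary subcone of $\co$ that is invariant under all the $D_k$. These are exactly the operations that appear in Theorem \ref{T:5.2}, so the theorem applies to every ideal.

\begin{proposition}\label{P:7.1}
Let $G$ be a group of unitaries on $H$, acting by conjugation. Let $c$ be a cocycle with $s(c_u)\le\xi$ for all $u\in G$, where $\xi\in\co$. Then $c$ has a fixed point $Z$ with $s(Z)\le300D_{100}\xi$.
\end{proposition}

\begin{proof}
Here $\mu_t(X)=s_{\lfloor t\rfloor+1}(X)$. Apply Theorem \ref{T:5.2} with $\alpha(t):=\xi_{\lfloor t\rfloor+1}+\eps/(1+t)$. We obtain fixed points $Z^\eps$ with $s(Z^\eps)\le300(D_{100}\xi+\eps)$. Take a weak$^*$ cluster point as $\eps\to0$. The set of fixed points is weak$^*$ closed, and each $s_n$ is weak$^*$ lower semicontinuous.
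\end{proof}

For instance, let $T$ be compact, let $\A$ be a von Neumann algebra on $H$, and let $\xi_n$ be the supremum of $s_n(Tu-uT)$ over the unitaries $u\in\A$. Then there is a $T'\in\A'$ with $s(T-T')\le300D_{100}\xi$. On the other hand, $\xi\le2D_2s(T-T'')$ for every compact $T''\in\A'$. Up to constants, $T'$ is thus a best approximation to $T$ from $\A'$ for all ideals at once.

By Ringrose's theorem \cite{Ri}, every derivation of a $C^*$-algebra into a Banach bimodule, such as $K(H)$, is bounded.

\begin{theorem}\label{T:7.2}
Let $\A\subset B(H)$ be a $C^*$-algebra, let $\delta:\A\to K(H)$ be a derivation, and let $\xi_n:=\sup_{\|x\|\le1}s_n(\delta(x))$. For every proper ideal $I$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] There is a $Z\in I$ with $\delta(x)=Zx-xZ$ for all $x\in\A$.
\item[(ii)] $\xi\in\Sigma(I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
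If (i) holds, then $\xi\le2D_2s(Z)$. If (ii) holds, adjoin the identity if necessary. Then $s(\delta(u)u^*)\le2\xi$ for every unitary $u$, and Proposition \ref{P:7.1} applies.
\end{proof}

In many cases it is enough to know that $\delta$ takes its values in $I$.

\begin{theorem}\label{T:7.3}
Let $\A\subset B(H)$ be a $C^*$-algebra and let $I$ be a proper ideal. In each of the following cases, every derivation $\delta:\A\to I$ is implemented by an element of $I$.
\begin{enumerate}
\item[(i)] $I$ is countably generated.
\item[(ii)] $I$ is the quasi-Banach ideal of an admissible symmetric sequence space, for instance $I=\mathscr L_p$ with $0<p<\infty$.
\item[(iii)] $\A$ is the masa $\mathscr D$ of diagonal operators and $I$ is arbitrary.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) There are $\eta^{(k)}\in\Sigma(I)$, $k\in\mathbb N$, such that every element of $\Sigma(I)$ is dominated by one of them. The closed sets $\{x\mid s(\delta(x))\le\eta^{(k)}\}$ cover $\A$, so by Baire's theorem one of them contains a ball. Taking differences, we see that the sequence $\xi$ of Theorem \ref{T:7.2} is dominated by a multiple of $D_2\eta^{(k)}$.

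(ii) By the closed graph theorem, $\delta$ is bounded as a map into $I$. Apply Corollary \ref{C:5.4}.

(iii) By the Johnson-Parrott Theorem \cite{JP}, every derivation of $\mathscr D$ into $K(H)$ is implemented by a compact operator $T$. Let $G=\{\pm1\}^{\mathbb N}$ be the compact group of diagonal symmetries. On $G$ the map $U\mapsto\delta(U)=TU-UT$ is norm continuous. Set $\xi_n:=\max_{U\in G}s_n(\delta(U))$. It suffices to prove that $\xi\in\Sigma(I)$. Indeed, Proposition \ref{P:7.1} then gives a $Z\in I$ such that $T-Z$ commutes with $G$, and hence with $\mathscr D$.

We claim that for every $n$ the open set
\[
B_n:=\{U\in G\mid s_{n+1}(\delta(U))<\tfrac14\xi_{6n+1}\}
\]
has Haar measure $\gamma<n^{-1/2}$. Suppose not. We use Bogolyubov's Fourier argument. Let $\varphi$ be the characteristic function of $B_n$, and let $\Lambda$ be the set of characters $\psi$ with $|\hat\varphi(\psi)|\ge\gamma^{3/2}$. By Parseval's identity, $\Lambda$ has at most $\gamma^{-2}\le n$ elements. On the annihilator $\Lambda^\perp$,
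\[
\varphi*\varphi*\varphi*\varphi\ge\gamma^4-\gamma^3\sum_{\psi\notin\Lambda}\hat\varphi(\psi)^2\ge\gamma^4-\gamma^3(\gamma-\gamma^2)>0.
\]
So every element of $\Lambda^\perp$ is a product of four elements of $B_n$. The quotient $G/\Lambda^\perp$ is a vector space of dimension at most $n$ over the field with two elements, and it is spanned by the single sign changes. Hence every $U\in G$ is a product $U_1U_2U_3U_4U_0$, with $U_1,\dots,U_4\in B_n$ and $\rk(U_0-1)\le n$. Since $\rk\delta(U_0)\le2n$, the Leibniz rule gives
\[
s_{6n+1}(\delta(U))\le\sum_{i=1}^4s_{n+1}(\delta(U_i))<\xi_{6n+1}\qquad\text{for all }U\in G.
\]
This contradicts the definition of $\xi$ and proves the claim.

As $\sum_{k\ge4}2^{-k/2}<1$, some $U\in G$ lies outside all the sets $B_{2^k}$, $k\ge4$. For this $U$ we have $\xi_j\le4\big(D_{12}s(\delta(U))\big)_j$ for all large $j$. Since $\delta(U)\in I$, it follows that $\xi\in\Sigma(I)$.
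\end{proof}

In case (iii) the classical choice of implementing operator is $T-E(T)$. By \cite[Corollary 8.5]{KW07}, $E$ does not preserve $I$ unless $I$ is arithmetic mean closed. The median provides a substitute for the diagonal in every ideal.

Some hypothesis on $I$ or on $\A$ is needed in Theorem \ref{T:7.3}, even for Banach ideals (compare \cite{HS}).

\begin{example}\label{E:7.4}
Let $I:=\{X\mid s_n(X)=o(n^{-1/2})\}$, let $\A:=K(H)$, and let $T:=\diag(n^{-1/2})$. Then $x\mapsto Tx-xT$ is a derivation of $\A$ into $I$. It is not implemented by an element of $I$, because $\A'=\mathbb C1$ and $T\notin\mathbb C1+I$.
\end{example}

\end{document}
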